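\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\st}{st}

\title{Deciding When the Gerhold--Kauers Method Succeeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gerhold--Kauers method proves inequalities on P-finite sequences by induction, lengthening the induction hypothesis until the induction step becomes valid.
However, so far it has been known only for special classes of recurrences whether this ever happens.
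We show that this question is decidable for linear recurrences with rational function coefficients, of any order and with any eigenvalues, and for any finite conjunction of linear inequalities.
For plain positivity, we give a criterion in terms of eigenvalues.
It is exact except in one degenerate case, where we show that the eigenvalues do not determine the answer.
In particular, we prove a conjecture of Kauers and Pillwein from 2010.
Moreover, we analyze the combination of their two positivity algorithms, whose termination they left open.
\end{abstract}

\section{Introduction}

Many inequalities in combinatorics and special function theory concern \emph{P-finite} (or \emph{holonomic}) sequences, i.e., solutions of linear recurrences with polynomial coefficients.
Gerhold and Kauers \cite{GK05} introduced the first general method for proving such inequalities automatically.
For $k=0,1,2,\ldots$, it uses quantifier elimination to check whether the inequality at $k$ consecutive indices implies the inequality at the next index.
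In program verification, the same scheme is known as $k$-induction \cite{SSS00}.

However, the method may run forever on a true inequality.
Kauers and Pillwein \cite{KP10} asked for criteria that tell in advance whether it will succeed.
They analyzed recurrences of order two, stated a conjecture for order three, and reported that the computations in their analysis were out of reach for higher orders.
Later work found further sufficient conditions \cite{Pil13} and developed other kinds of positivity certificates \cite{IS24,IS26,Ibr25,Hag26}.
To our knowledge, the conjecture and the general question have remained open.

In this paper, we settle the question for linear inequalities.
Our contributions are the following:
\begin{itemize}
\item It is decidable whether the induction step becomes valid for some $k$ (Theorem~\ref{thm:decide}).
This needs no assumption on the order, on the degrees of the coefficients, or on the eigenvalues, and it covers simultaneous inequalities.
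\item For the inequality $f(n)\ge 0$, the answer can be read off the eigenvalues, except in one degenerate case (Theorem~\ref{thm:eigen}).
This proves the conjecture of Kauers and Pillwein (Theorem~\ref{thm:conj}) and its analogue in every order.
\item If one also adds an inequality $f(n+1)\ge\kappa f(n)$ to the hypothesis, as proposed in \cite{KP10}, then the method succeeds generically whenever there is a unique dominant eigenvalue and it is simple and positive (Theorem~\ref{thm:combined}).
\end{itemize}

The main idea is to replace counterexamples to longer and longer induction steps by a single formal solution that satisfies the inequalities throughout an infinite past.
Its leading terms satisfy recurrences with constant coefficients.
We show that the induction step eventually holds iff a positive past forces these leading terms to be nonnegative combinations of geometric sequences.

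After the preliminaries in Section~\ref{sec:prelim}, we recall the known criteria in Section~\ref{sec:existing}.
Section~\ref{sec:runs} introduces formal solutions, and Section~\ref{sec:eigen} derives the eigenvalue criteria from them.
Section~\ref{sec:leading} gives an exact criterion for the general case, which Section~\ref{sec:decide} turns into an algorithm.
We discuss related work in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Let $\Alg$ be the field of real algebraic numbers.
We consider recurrences
\begin{equation}
\label{rec}\tag{$\mathcal{R}$}
f(n+r)=a_0(n)f(n)+\dots+a_{r-1}(n)f(n+r-1)
\end{equation}
with $r\ge1$, $a_i\in\Alg(x)$, and $a_0\neq0$.
Let $A(x)$ be the companion matrix, which maps $(f(n),\dots,f(n+r-1))^T$ to $(f(n+1),\dots,f(n+r))^T$ for $x=n$.
A \emph{guard} is a matrix $G\in\Alg(x)^{m\times r}$.
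It stands for the $m$ inequalities
\[
G(n)\,(f(n),\dots,f(n+r-1))^T\ge0 .
\]
The \emph{positivity guard} $G=(1,0,\dots,0)$ stands for $f(n)\ge0$.
We assume that $A$ and $G$ have no poles in $[0,\infty)$, which can be arranged by shifting $n$.

\begin{definition}[Inductiveness]
Let $G_j(x):=G(x+j)A(x+j-1)\cdots A(x)$.
The \emph{induction step of depth $k$} is the sentence
\[
\Phi(k):\qquad \forall x\in[0,\infty),\ y\in\RR^r.\quad \bigwedge_{j=0}^{k-1}G_j(x)\,y\ge0\implies G_k(x)\,y\ge0 .
\]
The guard is \emph{inductive} for \eqref{rec} if $\Phi(k)$ holds for some $k$.
\end{definition}

Note that $\Phi(k)$ implies $\Phi(k+1)$.
For $k=0,1,2,\ldots$, the Gerhold--Kauers method answers ``true'' if $\Phi(k)$ holds, and otherwise ``false'' if the given sequence violates the guard at $n=k$.
For the positivity guard, this is Algorithm~1 of \cite{KP10}.
So the method refutes every false inequality, and it terminates on a true one iff the guard is inductive.

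\paragraph{Eigenvalues.}
Let $S$ be the shift operator, with $S\,p(x)=p(x+1)\,S$.
We write $\deg p$ and $\lc p$ for the exponent and the coefficient of the leading term of $p$ at $x=\infty$.
For a nonzero operator $P=\sum_{i=0}^dp_iS^i$ and $s\in\QQ$, let
\[
\deg_sP:=\max_i\,(\deg p_i+si)\qquad\text{and}\qquad\chi_s(P):=\sum_{\deg p_i+si=\deg_sP}\lc(p_i)X^i .
\]
Since shifting preserves leading terms, $\deg_s$ is additive and $\chi_s$ is multiplicative on products of operators.
Assume $p_0p_d\ne0$ and write $\chi_s(P)=cX^e\psi_s(X)$, where $\psi_s$ is monic and $\psi_s(0)\neq0$.
We call $s$ a \emph{slope} of $P$ if $\psi_s\ne1$.
The slopes correspond to the edges of the upper convex hull of the points $(i,\deg p_i)$, so $\sum_s\deg\psi_s=d$.

\begin{definition}[Eigenvalues]
Let $P=S^r-\sum_ia_iS^i$.
The \emph{eigenvalues} of \eqref{rec} are the pairs $(s,\lambda)$ with $\psi_s(\lambda)=0$, counted with multiplicity.
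An eigenvalue is \emph{positive} if $\lambda>0$.
Its \emph{size} is $(s,|\lambda|)$, and sizes are ordered lexicographically.
\end{definition}

Intuitively, $(s,\lambda)$ stands for a ratio $f(n+1)/f(n)\approx\lambda n^s$.
The recurrence is \emph{balanced} \cite{KP10} if $0$ is its only slope.
Then $\psi_0$ is the usual characteristic polynomial, and we write $\lambda$ for $(0,\lambda)$.

\paragraph{Constant coefficients.}
Let $\psi\in\RR[X]$ with $\psi(0)\ne0$.
A \emph{solution of $\psi$} is a sequence $u:\ZZ\to\RR$ with $\psi(S)u=0$.
A nonzero solution has nonzero values in every block of $\deg\psi$ consecutive integers.
If no quotient of two distinct roots of $\psi$ is a root of unity, then it has only finitely many zeros.
This is the Skolem--Mahler--Lech theorem \cite{EPSW03}, applied to $u(j)$ and to $u(-j)$.

We write ``$j\ll0$'' for ``all sufficiently negative $j$''.
Let $u(j)=\sum_\mu p_\mu(j)\mu^j$ be a nonzero solution.
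Let $\rho$ be the least modulus of a root $\mu$ with $p_\mu\neq0$, and let $d$ be the largest degree of a $p_\mu$ with $|\mu|=\rho$.
For $|\mu|=\rho$, let $b_\mu$ be the coefficient of $(-j)^d$ in $p_\mu$, where $b_\mu=0$ if $\mu$ is not a root.
Then
\begin{equation}
\label{eq:asym}
\lim_{j\to-\infty}\Big(\frac{u(j)}{|j|^d\rho^j}-B(j)\Big)=0\qquad\text{where}\qquad B(j):=\sum_{|\mu|=\rho}b_\mu(\mu/\rho)^j .
\end{equation}
The following fact is well known, cf.\ \cite{Bra06}.

\begin{lemma}[Nonnegative Solutions]
\label{lem:nonneg}
If $u(j)\ge0$ for $j\ll0$, then $b_\rho>0$.
In particular, $\rho$ is a root of $\psi$, and $u(j)/\rho^j$ does not tend to $0$ as $j\to-\infty$.
\end{lemma}
\begin{proof}
The sequence $B$ is real and bounded.
Over the negative integers, its mean value is $b_\rho$, and the mean value of $B^2$ is $\sum|b_\mu|^2>0$.
By \eqref{eq:asym}, the negative part of $B$ tends to $0$, so $b_\rho$ is also the mean value of $|B|$.
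Hence $b_\rho>0$.
\end{proof}

\section{Existing Termination Criteria}
\label{sec:existing}

Kauers and Pillwein \cite{KP10} study the positivity guard for balanced recurrences with a unique dominant eigenvalue, normalized to $1$.
In order two, they show that the method terminates if the other eigenvalue is negative, and that it can fail if it is positive.
In order three, they obtain regions of termination by quantifier elimination for small $k$.
Based on experiments up to $k=10$, they conjecture the first half of the following theorem.\footnote{We use their formulation in words. The inequalities displayed as Conjecture~1 in the arXiv version of \cite{KP10} describe a different region. It contains $(u,v)=(-1,\frac18)$, where both roots of the quadratic factor are positive.}

\begin{theorem}[Conjecture of Kauers and Pillwein]
\label{thm:conj}
Let \eqref{rec} be balanced with characteristic polynomial $(X-1)(X^2+uX+v)$, where $|u|-1<v<1$.
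If $X^2+uX+v$ has no positive root, then Algorithm~1 of \cite{KP10} terminates for all initial values.
Otherwise, it terminates on no nonnegative solution.
\end{theorem}

The condition $|u|-1<v<1$ says that both roots of the quadratic factor lie in the open unit disc.
So Theorem~\ref{thm:conj} is a special case of Theorem~\ref{thm:eigen}, which we prove in Section~\ref{sec:eigen}.

Beyond this setting, the characteristic polynomial does not contain enough information.

\begin{example}
\label{ex:two}
Consider the recurrences
\begin{align}
f(n+2)&=(n+1)f(n+1)\pm f(n),\label{ex:slope}\tag{$\mathcal{R}_{\mathit{slope}}^\pm$}\\
f(n+2)&=f(n)\pm\tfrac{1}{n+1}f(n+1).\label{ex:deg}\tag{$\mathcal{R}_{\mathit{deg}}^\pm$}
\end{align}
With the sign ``$+$'', the positivity guard satisfies $\Phi(2)$ in both cases.
With the sign ``$-$'', it is not inductive in either case, as we will see in Examples~\ref{ex:slope2} and~\ref{ex:deg2}.
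Yet the two versions of \ref{ex:slope} both have the characteristic polynomial $X(X-1)$ after dividing $f(n)$ by $n!$, and the two versions of \ref{ex:deg} both have the eigenvalues $1$ and $-1$.
\end{example}

\section{Formal Runs}
\label{sec:runs}

Let $K=\bigcup_{q\ge1}\RR((x^{-1/q}))$ be the field of real Puiseux series at infinity.
It is real closed, and the sign of an element is that of its leading coefficient.
The substitution $x\mapsto x+1$ is an automorphism $\sigma$ of $K$ that fixes $\RR$ and preserves leading terms.

Let $K^*\supseteq K$ be the ultrapower of $K$ with respect to a non-principal ultrafilter on $\NN$.
An element of $K^*$ is \emph{finite} if its absolute value is bounded by a real number, and \emph{infinitesimal} if its absolute value is less than every positive real number.
We write $o(1)$ for infinitesimals and $\st(z)$ for the real number infinitesimally close to a finite $z$.
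The map $\sigma$ extends to an order-preserving automorphism of $K^*$.
As $|\sigma z-z|\le x^{-1/2}|z|$ holds in $K$, it also holds in $K^*$.
Hence
\begin{equation}
\label{eq:sigma}
\sigma z=z\,(1+o(1))\qquad\text{for all }z\in K^* .
\end{equation}

An operator $P=\sum_ip_iS^i$ over $K$ acts on sequences $F:\ZZ\to K^*$ by $(PF)(j)=\sum_i\sigma^j(p_i)F(j+i)$.

\begin{definition}[Run]
A \emph{run} is a sequence $F:\ZZ\to K^*$ that is annihilated by $S^r-\sum_ia_iS^i$.
Let $V^*$ be the space of all runs, and $V$ the space of runs with values in $K$.
We put
\[
(GF)(j):=G(x+j)\,(F(j),\dots,F(j+r-1))^T
\]
and say that $F$ \emph{satisfies the guard at $j$} if $(GF)(j)\ge0$.
\end{definition}

Since $a_0\ne0$, a run is determined by its \emph{initial vector} $y=(F(0),\dots,F(r-1))^T$, which is arbitrary.
For $j\ge0$, we have $(GF)(j)=G_j(x)y$.
The \emph{twisted shift}
\[
(\tau F)(j):=\sigma^{-1}(F(j+1))
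\]
is an $\RR$-linear bijection that commutes with every operator over $K$.
So it permutes $V$ and $V^*$, and $\tau F$ satisfies the guard at $j$ iff $F$ satisfies it at $j+1$.

\begin{lemma}[Inductiveness via Runs]
\label{lem:runs}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The guard is inductive.
\item There is a $k\ge1$ such that every run that satisfies the guard at $k$ consecutive positions satisfies it at all later positions.
\item Every run that satisfies the guard at all $j<0$ satisfies it at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi_x(k)$ be $\Phi(k)$ without the quantifier for $x$.
By Tarski's theorem, it is equivalent to a quantifier-free formula in $x$ over all real closed fields containing $\Alg$.
Hence it holds for all large real $x$ iff it holds for the element $x\in K$.
The latter means:
\begin{equation}
\label{eq:psi}
\text{every $F\in V$ that satisfies the guard at $0,\dots,k-1$ satisfies it at $k$.}
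\end{equation}
If $\Phi_x(k)$ holds for all real $x\ge n_0$, where $n_0\in\NN$, then $\Phi(k+n_0)$ holds: apply $\Phi_{x+n_0}(k)$ to the vector $A(x+n_0-1)\cdots A(x)y$.
So (i) holds iff \eqref{eq:psi} holds for some $k$.

Property \eqref{eq:psi} carries over to $V^*$ by \L o\'s's theorem and to all positions by $\tau$.
This gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial.
If \eqref{eq:psi} fails for all $k$, then there are $F_k\in V$ that satisfy the guard at $-k,\dots,-1$, but not at $0$.
The sequence $(F_k)_k$ defines a run that violates (iii).
\end{proof}

\begin{remark}
\label{rem:farkas}
The proof shows that inductiveness is unaffected by shifting $n$, or by restricting $x$ to $\NN$ in $\Phi(k)$.
For the positivity guard, Farkas' Lemma over the ordered field $\Alg(x)$ turns \eqref{eq:psi} into the statement that \eqref{rec} implies a recurrence $f(n+k)=\sum_{j<k}c_j(n)f(n+j)$ with $c_j\in\Alg(x)$ and $c_j(n)\ge0$, for all large $n$.
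\end{remark}

Next, we split runs into parts that behave like solutions of recurrences with constant coefficients.

\begin{definition}[Leading Sequence, Visibility]
\label{def:leading}
A sequence $H:\ZZ\to K^*$ has \emph{slope} $s$, \emph{scale} $c>0$, and \emph{leading sequence} $u:\ZZ\to\RR$ if $u\ne0$ and
\[
H(j)=c\,x^{sj}\,(u(j)+o(1))\qquad\text{for all }j\in\ZZ .
\]
The zero sequence has scale $0$.
Let $H=\sum_sH_s$ be a finite sum where each $H_s$ is zero or has slope $s$, and let $c_s$ be the scale of $H_s$.
Then $s$ is \emph{visible} if $c_s>0$ and there is an $N\in\NN$ with $c_{s'}\le x^Nc_s$ for all $s'$.
\end{definition}

For a given slope, $u$ and $c$ are unique up to positive factors that are finite and not infinitesimal.
So visibility is well defined.
If some $H_s$ is nonzero, then the slope with the largest scale is visible.

\begin{lemma}[Dominance]
\label{lem:dom}
In the situation of Definition~\ref{def:leading}, let $s$ be visible.
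If $s'$ is not visible, then $c_{s'}x^{s'j}/(c_sx^{sj})$ is infinitesimal for all $j$.
If $s'>s$, then it is infinitesimal for $j\ll0$.
Hence, if $s$ is the least visible slope and $u_s$ is the leading sequence of $H_s$, then
\[
H(j)=c_s\,x^{sj}\,(u_s(j)+o(1))\qquad\text{for }j\ll0,
\]
and this holds for all $j$ if $s$ is the only visible slope.
\end{lemma}
\begin{proof}
If $s'$ is not visible, then $c_{s'}\le x^{-N}c_s$ for every $N$.
If $s'>s$, then the quotient is at most $x^{N+(s'-s)j}$ for some fixed $N$.
\end{proof}

The next lemma is Hensel's lemma for difference operators \cite{Duv83,Pra83}.
We include a proof since we need it over the reals and in effective form.

\begin{lemma}[Decomposition by Slopes]
\label{lem:decomp}
Let $P$ be a monic operator over $K$ with $p_0\ne0$.
For each slope $s$, it has a monic right factor $P_s$ over $K$ of order $\deg\psi_s$ with $\chi_s(P_s)=\psi_s$.
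Over $K$ and over $K^*$, the kernel of $P$ is the direct sum of the kernels of the $P_s$.
Every nonzero element of the kernel of $P_s$ has slope $s$, and its leading sequence is a solution of $\psi_s$.
Conversely, every nonzero solution of $\psi_s$ is the leading sequence of a $K$-valued element of this kernel with scale $1$.
\end{lemma}
\begin{proof}
Let $d$ be the order of $P$, let $\chi_s(P)=cX^e\psi_s$, and let $\psi_s=\sum_{i\le d_s}\psi_{s,i}X^i$ with $d_s=\deg\psi_s$.
Choose $q$ such that $qs\in\ZZ$ and the coefficients of $P$ lie in $\RR((x^{-1/q}))$.
Start with $P_s=\sum_i\psi_{s,i}x^{s(d_s-i)}S^i$ and $Q=cx^\delta S^e$, where $\delta$ is chosen such that $E:=P-QP_s$ has $\deg_sE<\deg_sP$.

As long as $E\neq0$, we improve the factors as follows.
Since $\psi_s$ and $X^e$ are coprime, we can write $\chi_s(E)=\alpha\psi_s+cX^e\beta$ with $\deg\beta<d_s$ and $\deg\alpha\le d-d_s$.
Add to $Q$ an operator of order at most $d-d_s$ with $\chi_s=\alpha$ and $\deg_s=\deg_sE-\deg_sP_s$.
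Add to $P_s$ an operator of order less than $d_s$ with $\chi_s=\beta$ and $\deg_s=\deg_sE-\deg_sQ$.
(Add nothing if $\alpha$ or $\beta$ is zero.)
This keeps $\chi_s(Q)$ and $\chi_s(P_s)$, and it lowers $\deg_sE$ by at least $1/q$.
So the process converges to a factorization $P=QP_s$.

Let $P_sF=0$ with $F\neq0$.
Put $c':=\max_{0\le j<d_s}|F(j)|x^{-sj}$ and $w(j):=F(j)/(c'x^{sj})$.
Then $\sum_i(\psi_{s,i}+o(1))\,w(j+i)=0$ for all $j$.
As $\psi_{s,0}$ and $\psi_{s,d_s}$ are nonzero, induction in both directions shows that every $w(j)$ is finite.
So $\st(w)$ is a nonzero solution of $\psi_s$.
The converse follows by prescribing $F(j)=x^{sj}u(j)$ for $0\le j<d_s$.

By Lemma~\ref{lem:dom}, a nontrivial sum of elements of these kernels is nonzero.
So the sum of the kernels is direct, and its dimension is $\sum_sd_s=d$.
\end{proof}

For \eqref{rec}, we obtain decompositions $V=\bigoplus_sV_s$ and $V^*=\bigoplus_sV^*_s$, and we write $F=\sum_sF_s$ accordingly.
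All summands are invariant under $\tau$.
Note that Lemma~\ref{lem:decomp} also holds, with the same proof, if $\sigma$ is replaced by a power $\sigma^L$.

\section{Inductiveness via Eigenvalues}
\label{sec:eigen}

For the positivity guard, the tools from Section~\ref{sec:runs} already settle all but one case.

\begin{theorem}[Inductiveness via Eigenvalues]
\label{thm:eigen}
Let $G$ be the positivity guard.
\begin{enumerate}[label=(\alph*)]
\item Assume that \eqref{rec} has no positive eigenvalue, or that it has exactly one, which is simple and larger than all other eigenvalues.
Then $G$ is inductive.
\item Assume that $G$ is inductive and that $(s,\lambda)$ is a positive eigenvalue.
Then no eigenvalue is larger, and every eigenvalue of the same size is simple and has the form $(s,\zeta\lambda)$ for a root of unity $\zeta$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), we verify Lemma~\ref{lem:runs}\,(iii).
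Let $F\neq0$ be a run with $F(j)\ge0$ for $j<0$.
Let $s$ be the least visible slope of $F=\sum_sF_s$, and let $u$ be the leading sequence of $F_s$.
Then $u(j)\ge0$ for $j\ll0$ by Lemma~\ref{lem:dom}.
By Lemma~\ref{lem:nonneg}, the least modulus $\rho$ of a root occurring in $u$ yields a positive eigenvalue $(s,\rho)$.
So this eigenvalue is simple and larger than all others.
Hence $s$ is the only visible slope, and $u(j)=b\rho^j$ with $b>0$.
Thus $F(0)>0$.

For (b), let $k$ be as in Lemma~\ref{lem:runs}\,(ii).
Every nonzero solution of $\psi_s$ is the leading sequence of a run.
So if such a solution is positive at $0,\dots,k-1$, then it is nonnegative at all $j\ge0$.
Let $w$ be any solution of $\psi_s$.
Applying this to $\lambda^j\pm\varepsilon w(j)$ for small $\varepsilon>0$ gives $|w(j)|\le\lambda^j/\varepsilon$ for all $j\ge0$.
So all roots of $\psi_s$ have modulus at most $\lambda$, and those of modulus $\lambda$ are simple.

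Suppose that $\zeta\lambda$ is a root, where $|\zeta|=1$ and $\zeta$ is not a root of unity.
Then $\operatorname{Re}\zeta^j>-1$ for all $j$.
So for some $b>1$, the solution $\lambda^j(1+b\operatorname{Re}\zeta^j)$ is positive at $0,\dots,k-1$.
But it is negative for some $j\ge k$, as the powers of $\zeta$ are dense in the unit circle.
This is a contradiction.

Finally, suppose that there is a slope $s'>s$.
Choose a solution $w$ of $\psi_{s'}$ and $j_1>0$ with $w(j_1)<0$.
Take $F_s\in V_s$ and $F_{s'}\in V_{s'}$ of scale $1$ with leading sequences $\lambda^j$ and $w$.
Then $F_s+F_{s'}$ is positive at all $j<0$ and negative at $j_1$, which is again a contradiction.
\end{proof}

So the condition in (a) is necessary and sufficient, unless \eqref{rec} has eigenvalues $(s,\lambda)$ and $(s,\zeta\lambda)$ of maximal size, where $\lambda>0$ and $\zeta\neq1$ is a root of unity.
In particular, Theorem~\ref{thm:conj} follows.

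\begin{example}
\label{ex:slope2}
With the sign ``$-$'', \ref{ex:slope} has the two positive eigenvalues $(1,1)$ and $(-1,1)$.
So the positivity guard is not inductive.
With the sign ``$+$'', the second eigenvalue is $(-1,-1)$.
\end{example}

Small positive eigenvalues can be ruled out by strengthening the guard.
Algorithm~2 of \cite{KP10} adds the inequality $f(n+1)\ge\kappa f(n)$, but keeps the depth fixed, and it does not cover all recurrences of order three with a unique dominant eigenvalue.
Kauers and Pillwein proposed to combine it with increasing depth and left the termination analysis open.

\begin{theorem}[Inductiveness via a Lower Bound on the Ratio]
\label{thm:combined}
Let $(s,\lambda)$ with $s\in\ZZ$ be a simple positive eigenvalue that is larger than all others.
Let $\kappa\in\Alg$ with $0<\kappa<\lambda$ be such that $\psi_s$ has no root in $[\kappa,\lambda)$.
Then the following guard is inductive:
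\[
f(n)\ge0\ \land\ f(n+1)\ge\kappa\,(n+1)^sf(n).
\]
\end{theorem}
\begin{proof}
Let $F\ne0$ be a run that satisfies the guard at all $j<0$.
Let $s_0\le s$ be its least visible slope, with scale $c$ and leading sequence $u$.
Then $u(j)\ge0$ for $j\ll0$.
If $s_0<s$, then
\[
0\le F(j+1)-\kappa(x+j+1)^sF(j)=c\,x^{s_0j+s}\,(-\kappa u(j)+o(1))
\]
for $j\ll0$, which implies $u=0$.
So $s_0=s$ is the only visible slope, and $u(j+1)\ge\kappa u(j)$ for $j\ll0$.
Thus $u(j)/\kappa^j$ is bounded as $j\to-\infty$.
By Lemma~\ref{lem:nonneg}, the least modulus $\rho$ of a root occurring in $u$ is a root of $\psi_s$ with $\rho\ge\kappa$.
Hence $\rho=\lambda$ and $u(j)=b\lambda^j$ with $b>0$.
As $\lambda>\kappa$, the run satisfies the guard at $0$.
\end{proof}

If $f\ge0$ and $f(n+1)/(n^sf(n))\to\lambda$, which is the generic behavior assumed in \cite{KP10}, then $f$ satisfies this guard from some index on.
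So a search for this index and for the depth terminates and proves $f\ge0$.

\section{Inductiveness via Leading Sequences}
\label{sec:leading}

We now turn to arbitrary recurrences and guards.
To remove roots of unity, we split the positions into residue classes.
Fix a positive common multiple $L$ of the denominators of all slopes and of the orders of all roots of unity of the form $\lambda/\lambda'$, where $\lambda,\lambda'$ are roots of the same $\psi_s$.
Let
\[
D_s:=\prod_{\mu}(X-\mu)^r\in\Alg[X],
\]
where $\mu$ ranges over the distinct values $\lambda^L$ with $\psi_s(\lambda)=0$, and let $U_s$ be the space of solutions of $D_s$.
No quotient of distinct roots of $D_s$ is a root of unity.
So every nonzero element of $U_s$ has only finitely many zeros.

\begin{definition}[Track]
A \emph{track} is a pair $\gamma=(\ell,e)$ with $1\le\ell\le m$ and $0\le e<L$.
For a run $F$, let $F^\gamma(j)$ be the $\ell$-th entry of $(GF)(e+jL)$.
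\end{definition}

Cancellation may make $F^\gamma$ much smaller than $F$, so each track needs its own scale.

\begin{lemma}[Leading Sequences of Tracks]
\label{lem:tracks}
Let $F\in V_s^*$.
For each track $\gamma$, either $F^\gamma=0$, or $F^\gamma$ has slope $sL$ and a leading sequence $u_\gamma\in U_s$.
Moreover, let $T:=x^{-sL}\tau^L$, let $Q\in\RR[X]$, and let $c_\gamma$ be the scale of $F^\gamma$.
Then $Q(T)F\in V_s^*$ and
\begin{equation}
\label{eq:Q}
(Q(T)F)^\gamma(j)=c_\gamma\,x^{sLj}\,\big((Q(S)u_\gamma)(j)+o(1)\big)
\end{equation}
for all $\gamma$ and $j$, where the right-hand side is read as $0$ if $F^\gamma=0$.
\end{lemma}
\begin{proof}
We have $(TF)^\gamma(j)=x^{-sL}\sigma^{-L}(F^\gamma(j+1))$.
By \eqref{eq:sigma}, this implies \eqref{eq:Q} whenever $F^\gamma$ is zero or has slope $sL$.
So it remains to prove the first claim.

Let $Y:=\{F^\gamma\mid F\in V_s\}$.
We may assume $Y\ne0$.
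This is a $K$-space of dimension at most $r$, and it is permuted by the map $H\mapsto(j\mapsto\sigma^{-L}H(j+1))$.
Let $d\le r$ be minimal such that $H(d)=\sum_{i<d}b_iH(i)$ for all $H\in Y$, with fixed $b_i\in K$.
Applying powers of the above map gives
\begin{equation}
\label{eq:trackrec}
H(j+d)=\sum_{i<d}\sigma^{jL}(b_i)\,H(j+i)\qquad\text{for all }j\in\ZZ .
\end{equation}
By minimality, $b_0\ne0$, and the values $H(0),\dots,H(d-1)$ can be chosen freely.
So $Y$ is the space of all $K$-valued solutions of \eqref{eq:trackrec}.
By linearity, $F^\gamma$ satisfies \eqref{eq:trackrec} for all $F\in V_s^*$ as well.
We apply Lemma~\ref{lem:decomp} to \eqref{eq:trackrec}.

There is a constant $C$ such that every $F\in V_s$ of scale $c$ satisfies
\begin{equation}
\label{eq:bound}
|F^\gamma(j)|\le c\,x^{sLj+C}\qquad\text{for all }j\in\ZZ .
\end{equation}
A solution of \eqref{eq:trackrec} with a slope other than $sL$ would violate this bound for $j\to\infty$ or for $j\to-\infty$.
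So $sL$ is the only slope of \eqref{eq:trackrec}.
Let $\psi$ be the corresponding polynomial, of degree $d\le r$.
It suffices to show that each root of $\psi$ is a root of $Q_0:=\prod_\lambda(X-\lambda^L)$, where $\lambda$ ranges over the roots of $\psi_s$ with multiplicity.

Let $u\neq0$ be a solution of $\psi$.
It is the leading sequence of $F^\gamma$ for some $F\in V_s$.
Choose $q$ such that $qs\in\ZZ$ and all values of $F$ lie in $\RR((x^{-1/q}))$.
The map $T$ shifts the leading sequence of an element of $V_s$ by $L$, and $\psi_s$ divides $Q_0(X^L)$.
So each application of $Q_0(T)$ lowers the degree of the scale by at least $1/q$.
Comparing \eqref{eq:Q} and \eqref{eq:bound} for $Q_0(T)^NF$, we get $Q_0(S)^Nu=0$ for large $N$.
As $u$ was arbitrary, the claim follows.
\end{proof}

For an arbitrary run $F$, we have $F^\gamma=\sum_sF_s^\gamma$.
Let $c_{\gamma,s}$ be the scale of $F_s^\gamma$ and, if $c_{\gamma,s}>0$, let $u_{\gamma,s}\in U_s$ be its leading sequence.
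We say that $s$ is \emph{visible on $\gamma$} if $sL$ is visible in this sum.
A track is \emph{active} if some slope is visible on it, and then $s(\gamma)$ denotes the least such slope.
On an inactive track, all $F_s^\gamma$ are zero.

\begin{definition}[Positive Past, Mixture]
A run has a \emph{positive past} if $u_{\gamma,s(\gamma)}(j)>0$ for $j\ll0$ holds for every active track $\gamma$.
A real sequence is a \emph{mixture} if it is a finite sum $\sum_\mu b_\mu\mu^j$ with all $\mu>0$ and all $b_\mu\ge0$.
\end{definition}

\begin{theorem}[Inductiveness via Leading Sequences]
\label{thm:criterion}
The guard is inductive iff, for every run with a positive past, $u_{\gamma,s}$ is a mixture whenever $s$ is visible on $\gamma$.
\end{theorem}
\begin{proof}
For the ``if'' direction, let $F$ satisfy the guard at all $j<0$.
For each active track, Lemma~\ref{lem:dom} gives $u_{\gamma,s(\gamma)}(j)\ge0$ for $j\ll0$.
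This sequence has only finitely many zeros, so $F$ has a positive past.
Hence all leading sequences of visible slopes are nonzero mixtures, and therefore positive everywhere.
By Lemma~\ref{lem:dom}, the other slopes are negligible.
So $F^\gamma(j)>0$ for all active tracks and all $j$, and Lemma~\ref{lem:runs}\,(iii) holds.

For the ``only if'' direction, let $k$ be as in Lemma~\ref{lem:runs}\,(ii), and let $F$ have a positive past.
Fix a slope $s$.
Let $\Gamma$ be the set of tracks on which $s$ is visible, and let $\Gamma_0:=\{\gamma\in\Gamma\mid s(\gamma)=s\}$.
Put $u:=(u_{\gamma,s})_{\gamma\in\Gamma}$ and $W:=\RR[S]u$.
This space is finite-dimensional and $S$ is invertible on it, since $D_s(S)u=0$ and $D_s(0)\ne0$.
We first show two properties of each $w\in W$:
\begin{enumerate}[label=(\Alph*)]
\item If $w_\gamma(j)>0$ for all $\gamma\in\Gamma_0$ and $t\le j<t+k$, then $w_\gamma(j)\ge0$ for all $\gamma\in\Gamma_0$ and $j\ge t$.
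\item If $w_\gamma(j)>0$ for all $\gamma\in\Gamma_0$ and $j\ll0$, then $w_\gamma(j)\ge0$ for all $\gamma\in\Gamma$ and $j\in\ZZ$.
\end{enumerate}
Write $w=Q(S)u$ and let $M\in\NN$.
Let $F'$ result from $F$ by replacing $F_s$ with $x^MQ(T)F_s$.
Inactive tracks of $F$ are zero in $F'$.
By \eqref{eq:Q} and the estimates in Lemma~\ref{lem:dom}, there is a $j_0$, which depends on $M$ but not on $Q$, such that for all $j\le j_0$,
\begin{align*}
F'^{\gamma}(j)&>0&&\text{for all active }\gamma\notin\Gamma_0,\text{ and}\\
F'^{\gamma}(j)&=x^Mc_{\gamma,s}\,x^{sLj}\,(w_\gamma(j)+o(1))&&\text{for all }\gamma\in\Gamma_0 .
\end{align*}
For (A), take $M=0$ and let $j\ge t+k$.
As $W$ is shift-invariant, we may assume $j\le j_0$.
Then $F'$ satisfies the guard at the $kL$ positions starting at $tL$, and hence at all later ones.
So $w_\gamma(j)\ge0$ for $\gamma\in\Gamma_0$.
For (B), it suffices to consider $j=0$, again by shifting $w$.
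For large $M$, we have $F'^\gamma(0)=x^Mc_{\gamma,s}(w_\gamma(0)+o(1))$ for all $\gamma\in\Gamma$.
The run $F'$ satisfies the guard at all sufficiently negative positions, and hence everywhere.
So $w_\gamma(0)\ge0$.

Next, we treat the tracks in $\Gamma_0$.
Let $u^0$ and $W_0$ be the projections of $u$ and $W$ to these tracks.
For $t\in\ZZ$, consider the polyhedral cone
\[
C_t:=\{w\in W_0\mid w(j)\ge0\text{ for }t\le j<t+k\}=S^{-t}C_0 .
\]
For $t\ll0$, we can apply (A) to $w+\varepsilon u^0$ for every $w\in C_t$ and $\varepsilon>0$.
Hence $C_t$ consists of all $w\in W_0$ that are nonnegative on $[t,\infty)$.
By shifting, this holds for all $t$.
So $C_0$ contains no line, the cones $C_t$ decrease as $t\to-\infty$, and their intersection $C$ contains $u^0$ and satisfies $SC=C$.

We now use Pullman's argument \cite{Pul71}.
All $C_t$ are generated by the same number $p$ of unit vectors, with respect to a fixed norm.
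Along a subsequence $t\to-\infty$, these converge to vectors $v_1,\dots,v_p\in C$.
Some linear form is at least $1$ on all unit vectors of $C_0$.
So the coefficients that express a given $w\in C$ by the generators of $C_t$ are bounded for $t\le0$, and thus $C$ is generated by $v_1,\dots,v_p$.
Hence $C$ is generated by finitely many extreme rays, and $S$ permutes them.
A generator $v$ of such a ray satisfies $S^hv=bv$ for some $h\ge1$ and $b>0$.
The polynomial $X^h-b$ has simple roots, and it shares at most one of them with $D_s$.
So $Sv=\mu v$ for some $\mu$, and $\mu>0$ since $v$ is nonzero and nonnegative.
It follows that all components of $u^0$ are mixtures.

Finally, we treat the remaining tracks in $\Gamma$.
The minimal polynomial of $u^0$ has the form $Q_1=\prod_{\mu\in\Lambda}(X-\mu)$ for a set $\Lambda$ of positive numbers (which is empty if $\Gamma_0$ is).
By (B), $u+zQ_1(S)u$ is nonnegative for all $z\in\RR$.
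So $Q_1(S)u=0$, and hence $u=\sum_{\mu\in\Lambda}u^\mu$ with $u^\mu\in W$ and $Su^\mu=\mu u^\mu$.
Each $u^\mu$ is nonnegative on the tracks in $\Gamma_0$.
So by (B), $u+zu^\mu$ is nonnegative for all $z>0$.
Thus $u^\mu$ is nonnegative, and all components of $u$ are mixtures.
\end{proof}

\begin{example}
\label{ex:deg2}
Consider \ref{ex:deg} with the sign ``$-$'' and $L=2$.
Let $F$ be the run with $F(0)=1$ and $F(1)=-1/x$.
Induction in both directions gives
\[
F(2j)=1+o(1)\qquad\text{and}\qquad F(2j+1)=x^{-1}(-j-1+o(1)).
\]
So $F$ has a positive past, but $-j-1$ is not a mixture.
Hence the positivity guard is not inductive.
Together with Example~\ref{ex:two}, this shows that the eigenvalues do not determine the answer in the case left open by Theorem~\ref{thm:eigen}.
\end{example}

\section{Deciding Inductiveness via Quantifier Elimination}
\label{sec:decide}

Theorem~\ref{thm:criterion} is not yet an algorithm, for three reasons.
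Having a positive past is an instance of the Ultimate Positivity Problem, the components $F_s$ are given by infinite series, and visibility quantifies over all powers of $x$.
We deal with these points in turn.

A nonzero $u\in U_s$ is \emph{clearly positive} if $b_\rho>\sum_{\mu\ne\rho}|b_\mu|$, in the notation of \eqref{eq:asym}.
Then $u(j)>0$ for $j\ll0$.
We represent elements of $U_s$ by their values at $0,\dots,r^2-1$, which is possible as $\deg D_s\le r^2$.
The coefficients of the polynomials $p_\mu$ are linear forms in these values with computable algebraic coefficients.
So the clearly positive elements and the mixtures form computable semialgebraic sets.

\begin{definition}[Obstruction]
An \emph{obstruction} is a run such that $u_{\gamma,s(\gamma)}$ is clearly positive for every active track $\gamma$, and such that $u_{\gamma,s}$ is not a mixture for some $\gamma$ and some $s$ that is visible on $\gamma$.
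\end{definition}

\begin{lemma}[Obstructions]
\label{lem:obstruction}
The guard is inductive iff there is no obstruction.
\end{lemma}
\begin{proof}
An obstruction violates the condition of Theorem~\ref{thm:criterion}.
Conversely, let $F$ violate this condition.
Write $D_s=D_s^+D_s^-$, where $D_s^+$ collects the positive roots.
For $\varepsilon>0$, choose $Q_s\in\RR[X]$ with $Q_s\equiv1\pmod{D_s^+}$ and $Q_s\equiv\varepsilon\pmod{D_s^-}$, and replace each $F_s$ by $Q_s(T)F_s$.
By \eqref{eq:Q}, all scales are unchanged.
In each leading sequence, the terms that do not belong to positive roots are multiplied by $\varepsilon$.
So non-mixtures remain non-mixtures.
By Lemma~\ref{lem:nonneg}, all $u_{\gamma,s(\gamma)}$ become clearly positive if $\varepsilon$ is small enough.
\end{proof}

Let $\Pi_s\in K^{r\times r}$ be the matrix that maps the initial vector of a run $F$ to that of $F_s$.
Let $R\subseteq K$ be the ring generated by $\Alg(x)$ and the entries of all $\Pi_s$.

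\begin{lemma}[Computing in $R$]
\label{lem:zero}
Given $h\in R$ as a polynomial in the generators, one can decide whether $h=0$, and otherwise compute its leading term.
\end{lemma}
\begin{proof}
The iteration in the proof of Lemma~\ref{lem:decomp} computes the coefficients of the $P_s$ to any order, using only arithmetic in $\Alg$.
This yields expansions of bases of the spaces $V_s$.
The matrix of their initial vectors is invertible, so the leading term of its determinant can be found by expanding it far enough.
Hence the entries of the $\Pi_s$, and thus $h$, can be expanded to any order.

The map $\tau$ preserves each $V_s$, and it acts on initial vectors by $y\mapsto\sigma^{-1}(Ay)$.
This gives $\sigma(\Pi_s)=A\Pi_sA^{-1}$.
So $h,\sigma h,\sigma^2h,\ldots$ can be written as polynomials of bounded degree in the entries of the $\Pi_s$, with coefficients in $\Alg(x)$.
By linear algebra, we find an equation $\sum_ib_i\Delta^ih=0$, where $\Delta=\sigma-1$ and the $b_i\in\Alg(x)$ are not all zero.

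If $h$ has the leading term $bx^\alpha$, then $\Delta^ih$ is $b\,\alpha(\alpha-1)\cdots(\alpha-i+1)\,x^{\alpha-i}$ plus terms of degree less than $\alpha-i$.
So $\alpha$ is a root of the nonzero polynomial $\sum_i\lc(b_i)\,X(X-1)\cdots(X-i+1)$, where the sum is over those $i$ that maximize $\deg b_i-i$.
Thus it suffices to expand $h$ down to a lower bound for the real roots of this polynomial.
\end{proof}

We use the following theorem of Cherlin and Dickmann \cite{CD83}: the theory of real closed fields with a proper convex subring $\OO$ eliminates quantifiers in the language of ordered rings extended by the relation $z'\in z\OO$.
As the theory is recursively axiomatized, the elimination is effective.
We apply it to $K$ and $K^*$, where $\OO$ is the ring of finite elements.
In particular, $K$ is an elementary substructure of $K^*$ in this language.

\begin{theorem}[Decidability of Inductiveness]
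\label{thm:decide}
Given \eqref{rec} and a guard $G$, it is decidable whether $G$ is inductive.
Hence, one can decide from \eqref{rec} and $G$ alone whether the Gerhold--Kauers method terminates on the solutions that satisfy $G$ at all $n\in\NN$.
\end{theorem}
\begin{proof}
The slopes, the number $L$, and the polynomials $D_s$ are computable.
Let $y$ be the initial vector of a run $F$.
Each $F_s^\gamma(j)\,x^{-sLj}$ is a linear form in $y$ with coefficients in $R$, since $sL\in\ZZ$.
By Lemma~\ref{lem:tracks}, we can take
\[
c_{\gamma,s}:=\max_{0\le j<r^2}|F_s^\gamma(j)|\,x^{-sLj}
\]
as the scale of $F_s^\gamma$.

Let $\VV$ be one of the finitely many sets of pairs $(\gamma,s)$.
Let $Z_\VV$ be the semialgebraic set of all families $(u_{\gamma,s})_{(\gamma,s)\in\VV}$ with $u_{\gamma,s}\in U_s$ such that some member is not a mixture, and such that for each track occurring in $\VV$, the member with the least $s$ is clearly positive.
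Let $\theta_\VV(y,u,B,C)$ be the conjunction of the following conditions:
\begin{enumerate}
\item For $(\gamma,s)\in\VV$, we have $c_{\gamma,s}>0$, and $F_s^\gamma(j)\,x^{-sLj}/c_{\gamma,s}-u_{\gamma,s}(j)$ is infinitesimal for $0\le j<r^2$.
\item For $(\gamma,s)\in\VV$ and each slope $s'$, we have $c_{\gamma,s'}\le B\,c_{\gamma,s}$.
If $(\gamma,s')\notin\VV$, then also $C\,c_{\gamma,s'}\le c_{\gamma,s}$.
\item If $\gamma$ does not occur in $\VV$, then $c_{\gamma,s}=0$ for all $s$.
\end{enumerate}
Consider the sentence
\[
\Theta_\VV:\qquad\exists u,B\ \,\forall C\ \,\exists y.\quad u\text{ is finite}\ \land\ \st(u)\in Z_\VV\ \land\ \theta_\VV(y,u,B,C).
\]
It can be written in the above language with parameters from $R$.
Indeed, $z$ is infinitesimal iff $1\notin z\OO$.
Moreover, for a polynomial $p$ over $\Alg$ and finite $u$, we have $p(\st(u))>0$ iff $p(u)$ is positive and not infinitesimal.

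We claim that there is an obstruction iff some $\Theta_\VV$ holds in $K$.
First, let $F$ be an obstruction.
Let $\VV$ be the set of all $(\gamma,s)$ such that $s$ is visible on $\gamma$, let $u$ consist of the first $r^2$ values of the corresponding leading sequences, and let $B=x^N$ for large $N$.
Every $C\in K$ is bounded by a power of $x$.
So for every $C\in K$, the initial vector of $F$ satisfies $\theta_\VV(y,u,B,C)$ in $K^*$.
As $u$, $B$, and $C$ lie in the elementary substructure $K$, some $y\in K^r$ satisfies it as well.

Conversely, let $u$ and $B$ witness $\Theta_\VV$ in $K$, and choose $y_N\in K^r$ for $C=x^N$.
The sequence $(y_N)_N$ defines the initial vector of a run $F\in V^*$.
This run satisfies $\theta_\VV$ with $C=x^N$ for every $N\in\NN$.
As $B$ is bounded by a power of $x$, its visible pairs are exactly those in $\VV$, and their leading sequences are given by $\st(u)$.
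So $F$ is an obstruction, which proves the claim.

Quantifier elimination turns each $\Theta_\VV$ into a Boolean combination of conditions $h=0$, $h>0$, and $h'\in h\OO$ with $h,h'\in R$.
They depend only on the leading terms of $h$ and $h'$, so they can be evaluated by Lemma~\ref{lem:zero}.
By Lemma~\ref{lem:obstruction}, the guard is inductive iff all $\Theta_\VV$ are false.
\end{proof}

\section{Related Work}
\label{sec:related}

Earlier work falls into two groups: methods for proving positivity of P-finite sequences, and results on induction for constant coefficients.

\subsection{Related Work on Positivity Proofs}

The closest work is that of Kauers and Pillwein \cite{KP10}, which we recalled in Section~\ref{sec:existing}.
Pillwein \cite{Pil13} extended their analysis to further cases of order three and gave sufficient conditions for higher orders.
In contrast, Theorems~\ref{thm:criterion} and~\ref{thm:decide} are exact and apply in all orders.

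Ibrahim and Salvy \cite{IS24,IS26} replace the induction hypothesis by membership in a suitable cone.
In this way, they decide positivity for generic initial values if there is a unique simple dominant eigenvalue.
Ibrahim \cite{Ibr25} treats certain recurrences with several dominant eigenvalues, and Hagihara \cite{Hag26} treats certain recurrences of order three with a multiple dominant eigenvalue.
These papers design new certificates and do not characterize when the original method succeeds.
Theorem~\ref{thm:combined} does not enlarge the class of sequences covered by \cite{IS24,IS26}.
It shows that the simpler procedure proposed in \cite{KP10} also succeeds under a dominance condition of this kind.

\subsection{Related Work on Constant Coefficients}

For constant coefficients and the positivity guard, inductiveness means that the recurrence implies one with nonnegative coefficients (Remark~\ref{rem:farkas}).
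Such recurrences were characterized by Roitman and Rubinstein \cite{RR92}, with a correction by Benvenuti and Farina \cite{BF17}.
In control theory, closely related questions are the polyhedrality of reachable cones \cite{FB97} and the finite determination of admissible sets \cite{GT91}.
Theorem~\ref{thm:eigen} has the shape suggested by the constant case.
However, Example~\ref{ex:two} shows that inductiveness cannot in general be decided from the limiting recurrence.

Several of our tools are classical.
These are the factorization of difference operators by slopes \cite{Duv83,Pra83}, the argument on intersections of polyhedral cones \cite{Pul71}, the zero test by an indicial polynomial, and quantifier elimination for real closed valued fields \cite{CD83}.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We characterized inductiveness of linear inequalities on P-finite sequences in terms of formal runs (Section~\ref{sec:runs}).
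This gave eigenvalue criteria in all orders and a proof of the conjecture of Kauers and Pillwein (Section~\ref{sec:eigen}).
We then obtained an exact criterion for arbitrary recurrences and guards (Section~\ref{sec:leading}) and showed that it is decidable (Section~\ref{sec:decide}).

Our results concern the method, and they do not decide the Positivity Problem itself: if the guard is not inductive, a given solution may still satisfy it.
Moreover, we have not implemented the procedure from Theorem~\ref{thm:decide}, and we give no bound on its complexity or on the least depth $k$.
The Gerhold--Kauers method also applies to polynomial inequalities, such as Tur\'an inequalities.
Our proofs rely on linearity of the guard, so that case remains for future work.

\end{document}
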